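\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Lower bounds for the number of flows in group-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A flow with values in an abelian group $\Gamma$ avoids a function $f$ if it differs from $f$ on every edge. DeVos, Langhede, Mohar and \v{S}\'amal conjectured that in a $3$-edge-connected graph every $f$ is avoided by exponentially many flows, provided that $|\Gamma|\geq 6$. We prove this conjecture. More generally, we show that one avoiding flow in a $\lambda$-edge-connected graph forces exponentially many precisely when $(\lambda-2)(|\Gamma|-2)>2$. For large groups we raise the base of the exponential from about $|\Gamma|/2$ to $|\Gamma|-57$, which is optimal up to the additive constant.

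\medskip
\noindent\textbf{MSC 2020 Codes.} 05C21, 05C15, 05C30, 05C31, 05C40.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an oriented graph, possibly with loops and parallel edges, and let $\Gamma$ be a finite abelian group. A \emph{$\Gamma$-flow} is a map $\varphi:E\to\Gamma$ whose inflow equals its outflow at every vertex. It \emph{avoids} a function $f:E\to\Gamma$ if $\varphi(e)\neq f(e)$ for all $e\in E$. The graph is \emph{$\Gamma$-connected} if every $f$ is avoided by some $\Gamma$-flow.

The flows avoiding $f=0$ are the nowhere-zero flows, which are dual to proper colourings when $G$ is planar~\cite{Tutte54}. Jaeger, Linial, Payan and Tarsi introduced $\Gamma$-connectivity and extended to it the $6$-flow theorem of Seymour~\cite{Seymour81} and the $4$-flow theorem of Jaeger~\cite{Jaeger79}. They proved that every $3$-edge-connected graph is $\Gamma$-connected if $|\Gamma|\geq 6$, and that every $4$-edge-connected graph is $\Gamma$-connected if $|\Gamma|\geq 4$~\cite{JLPT92}. Later, Lov\'asz, Thomassen, Wu and Zhang proved that every $6$-edge-connected graph is $\Z_3$-connected~\cite{LTWZ13}.

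This paper is about the number of flows that these theorems provide. Write $N(G,f)$ for the number of $\Gamma$-flows avoiding $f$. Throughout, $G$ is connected,
$$q:=|\Gamma|\qquad\text{and}\qquad k:=|E|-|V|+1.$$
Thus $G$ has exactly $q^k$ flows. If $G$ is $3$-edge-connected and $|V|\geq 2$, then $k>|V|/2$, so a bound that is exponential in $k$ is also exponential in $|V|$.

For $f=0$, exponential lower bounds were found by Dvo\v{r}\'ak, Mohar and \v{S}\'amal~\cite{DMS19}; see \cite{HS26} for the analogous problem on circuit double covers. Arbitrary functions $f$ were considered by DeVos, Langhede, Mohar and \v{S}\'amal~\cite{DLMS20}. For $3$-edge-connected graphs and $q\geq 8$, they proved a bound exponential in $k$, with base about $q/2$. For $\Gamma=\Z_6$ they obtained $N(G,f)\geq 2^{\sqrt{\ell}/\log \ell}$, where $\ell=|E|-|V|\geq 11$. They made the following conjecture.

\begin{conjecture}[\cite{DLMS20}]\label{conj}
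There is a constant $c>1$ such that $N(G,f)\geq c^{|V|}$ for every $3$-edge-connected graph $G=(V,E)$ with $|V|\geq 2$, every abelian group $\Gamma$ of order at least $6$, and every $f:E\to\Gamma$.
\end{conjecture}

The group $\Z_7$ carries a field structure and yields to a standard polynomial argument, which we recall in \S\ref{sec:six}. The remaining group is $\Z_6$, and our first result settles it.

\begin{theorem}[proved in \S\ref{sec:six}]\label{thm:six}
Let $G$ be a $3$-edge-connected graph, and let $f:E\to\Z_6$. Then $N(G,f)\geq 2^{k/3}$.
\end{theorem}

The proof starts from one avoiding flow and produces the others from it. It is natural to ask for which edge-connectivities and which groups this is possible. The answer depends on the group only through its order.

\begin{theorem}[proved in \S\ref{sec:threshold}]\label{thm:threshold}
Let $\lambda\geq 3$ be an integer, and let $\Gamma$ be an abelian group of order $q\geq 2$.
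\begin{enumerate}
\item If $(\lambda-2)(q-2)>2$, then for every $\lambda$-edge-connected graph $G$ and every $f:E\to\Gamma$, either $N(G,f)=0$ or $N(G,f)\geq 2^{k/4}$.
\item If $(\lambda-2)(q-2)\leq 2$, then for every $c>1$ there is a $\lambda$-edge-connected graph $G$ with $0<N(G,0)<c^k$.
\end{enumerate}
\end{theorem}

Each of the three existence theorems quoted above falls under part (1), so each has an exponential version.

\begin{corollary}\label{cor}
Suppose that $G$ is $3$-edge-connected and $q\geq 6$, or that $G$ is $4$-edge-connected and $q\geq 4$, or that $G$ is $6$-edge-connected and $q\geq 3$. Then $N(G,f)\geq 2^{k/4}$ for every $f:E\to\Gamma$. In particular, Conjecture~\ref{conj} holds with $c=2^{1/8}$.
\end{corollary}

\subsection{The base of the exponential for large groups}

The bound of \cite{DLMS20} loses a factor of about $2^k$ against the total number $q^k$ of flows. We show that the true loss is only $e^{O(k/q)}$.

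\begin{theorem}[proved in \S\ref{sec:large}]\label{thm:large}
Let $G$ be a $3$-edge-connected graph, let $\Gamma$ be an abelian group of order $q\geq 58$, and let $f:E\to\Gamma$. Then $N(G,f)\geq (q-57)^k$.
\end{theorem}

The number $57$ cannot be replaced by anything below $3$, because Example~\ref{ex} gives cubic graphs with exactly $(q-1)(q-2)(q-3)^{k-2}$ nowhere-zero flows. By a theorem of Birkhoff and Lewis~\cite{BL46}, read in the dual, these graphs are extremal among $3$-connected cubic planar graphs when $f=0$ and $q\geq 5$. Theorem~\ref{thm:large} is a bound of the same shape that needs neither planarity nor $f=0$. We do not determine the best constants in Theorems~\ref{thm:six} and~\ref{thm:large}, and we leave the following open.

\begin{question}
Is $N(G,f)\geq (q-3)^k$ for every $3$-edge-connected graph $G$, every abelian group $\Gamma$ of order $q\geq 6$, and every $f:E\to\Gamma$?
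\end{question}

\subsection{The method and its sources}

Our covering argument comes from the work of Abdi, Cornu\'ejols, Dadush and Dalirrooyfard on cube-ideal set-systems~\cite{ACDD25}, which has two steps. First, near a point at which all but a few constraints have slack, a whole slice of a cube is feasible (\cite{ACDD25}, Lemmas 2.1 and 3.1). Second, if every vertex of a cube can be assigned a solution, and each solution serves only a Hamming ball of vertices, then there are exponentially many solutions (\cite{ACDD25}, Theorem 2.3).

The constraint $\varphi(e)\neq f(e)$ is not convex, so the theorems of \cite{ACDD25} do not apply as stated. The second step nonetheless carries over. The slice in the first resembles the set of integer flows with values in $\{0,\pm1\}$, scaled by an element of $\Gamma$ that we are free to choose; this is the main tool in \S\ref{sec:six}. The covering step handles groups of order $4$ in \S\ref{sec:four}. The two are combined in \S\ref{sec:large}.

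Three further ideas are borrowed. Correcting a flow by scaled $\{0,\pm1\}$-flows along the complements of spanning trees goes back to \cite{Jaeger79,JLPT92}. The polynomial bound of Alon and F\"uredi~\cite{AF93} was used to count group colourings by Bosek, Grytczuk, Gutowski, Serra and Zaj\k{a}c~\cite{BGGSZ22}, and the cases $q\in\{3,5,7\}$ of Theorem~\ref{thm:threshold}(1) are direct applications of that argument. Finally, \S\ref{sec:four} relies on the exchange theorem of Greene~\cite{Greene73}.

\section{Groups of order $6$}\label{sec:six}

The goal of this section is Theorem~\ref{thm:six}. Given one avoiding flow, we sort the edges into three classes according to their distance from $f$ in $\Z_6$. If the class at distance $1$ or the class at distance $3$ is small, then a large slice of a cube consists of avoiding flows. Otherwise the class at distance $2$ is small, and the subgroup of order $3$ has room to act.

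We begin with notation and standard facts that are used in all later sections. Let
$$\mathcal{A}:=\{\varphi-f:\varphi\text{ is a $\Gamma$-flow}\}\subseteq\Gamma^E .$$
A \emph{solution} is a member of $\mathcal{A}$ that is nonzero on every edge. There are exactly $N(G,f)$ solutions, and $\mathcal{A}$ is closed under adding $\Gamma$-flows. If $T$ is a spanning tree, then every assignment of values to the $k$ edges of $E\setminus T$ extends to a unique flow.

A set $C\subseteq E$ is \emph{even} if all degrees of $(V,C)$ are even. Under symmetric difference, the even sets form a vector space of dimension $k$ over $\F_2$. By splitting an even set $C$ into circuits and sending one unit around each, we obtain an integer flow $\chi_C\in\{0,\pm1\}^E$ with support $C$. We fix one such flow for every $C$. For $g\in\Gamma$, the map $g\chi_C$ is a $\Gamma$-flow.

If $G$ is $\lambda$-edge-connected with $\lambda\geq 3$, then
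\begin{equation}\label{eq:density}
|E|\leq \frac{\lambda}{\lambda-2}\,k .
\end{equation}
Indeed, $k=|E|$ if $|V|=1$, and otherwise every degree is at least $\lambda$, so that $|V|\leq 2|E|/\lambda$.

The first lemma exhibits the slice of a cube around a solution.

\begin{lemma}\label{lem:slice}
Let $\psi$ be a solution, let $g\in\Gamma\setminus\{0\}$, and let $X:=\{e\in E:\psi(e)\in\{g,-g\}\}$. The even sets $C$ disjoint from $X$ form a subspace of dimension at least $k-|X|$, and the maps $\psi+g\chi_C$ for these sets $C$ are distinct solutions. In particular, $N(G,f)\geq 2^{k-|X|}$.
\end{lemma}
\begin{proof}
Missing $X$ imposes $|X|$ linear conditions on $C$. The map $\psi+g\chi_C$ belongs to $\mathcal{A}$ and agrees with $\psi$ outside $C$. On an edge $e\in C$ it takes the value $\psi(e)\pm g$, which is nonzero because $e\notin X$. It differs from $\psi$ exactly on $C$, so different sets $C$ give different solutions.
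\end{proof}

The next lemma is a well-known consequence of (\cite{AF93}, Theorem 5). We include its short proof.

\begin{lemma}\label{lem:poly}
Let $p$ be a prime, and let $P\in\F_p[z_1,\ldots,z_k]$ have degree at most $d$. If $P$ is nonzero at some point of $\F_p^k$, then it is nonzero at no fewer than $p^{k-d/(p-1)}$ points.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Since $z^p=z$ on $\F_p$, we may assume that $P$ has degree at most $p-1$ in each variable. Let $j$ be its degree in $z_k$, and let $Q$ be the coefficient of $z_k^j$. Then $Q$ is a nonzero polynomial of degree at most $p-1$ in each variable, so it does not vanish on all of $\F_p^{k-1}$. Its total degree is at most $d-j$. By induction, $Q$ is nonzero at no fewer than $p^{k-1-(d-j)/(p-1)}$ points, and each of these extends to at least $p-j$ points where $P$ is nonzero. Finally, $p-j\geq p^{1-j/(p-1)}$ for $0\leq j\leq p-1$, because the right-hand side is convex in $j$ and equality holds at both ends.
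\end{proof}

\begin{lemma}\label{lem:prime}
Let $\psi$ be a solution, let $H\leq\Gamma$ be a subgroup of prime order $p$, and let $Y:=\{e\in E:\psi(e)\in H\}$. Then there are at least $p^{k-|Y|/(p-1)}$ solutions that are congruent to $\psi$ modulo $H$.
\end{lemma}
\begin{proof}
Identify $H$ with $\F_p$. An $H$-flow $\zeta$ is determined by its values $z\in\F_p^k$ outside a fixed spanning tree, and each $\zeta(e)$ is a linear form in $z$. For $e\notin Y$ we have $\psi(e)+\zeta(e)\notin H$, so this value is never zero. Hence $\psi+\zeta$ is a solution exactly when
$$P(z):=\prod_{e\in Y}\big(\psi(e)+\zeta(e)\big)$$
is nonzero. This polynomial has degree at most $|Y|$, and $P(0)\neq 0$. Now apply Lemma~\ref{lem:poly}.
\end{proof}

Neither Lemma~\ref{lem:slice} nor Lemma~\ref{lem:prime} is enough for $\Z_6$ alone, as a cubic graph has almost $3k$ edges. We apply one after the other.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
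By \cite{JLPT92}, there is a solution $\psi$. For $i\in\{1,2,3\}$, let $X_i:=\{e\in E:\psi(e)\in\{i,-i\}\}$ and $x_i:=|X_i|$. These three sets partition $E$, so $x_1+x_2+x_3\leq 3k$ by \eqref{eq:density}. Choose $g,h$ so that $\{g,h\}=\{1,3\}$ and $x_g\leq x_h$. If $x_g\leq 2k/3$, then Lemma~\ref{lem:slice} gives the result. We may therefore write $x_g=2k/3+y$ with $y>0$.

Let $\mathcal{S}$ be the space of even sets disjoint from $X_g$. By Lemma~\ref{lem:slice}, $|\mathcal{S}|\geq 2^{k-x_g}$ and $\psi_C:=\psi+g\chi_C$ is a solution for every $C\in\mathcal{S}$. Let $H:=\{0,2,4\}$. As $g$ is odd, $\psi_C$ and $\psi$ differ modulo $H$ exactly on $C$. This has two consequences. The solutions $\psi_C$ are pairwise incongruent modulo $H$, and
$$Y_C:=\{e\in E:\psi_C(e)\in H\}=(X_2\setminus C)\cup(X_h\cap C).$$

Let $C$ be a uniformly random member of $\mathcal{S}$. Since $\mathcal{S}$ is a vector space over $\F_2$, each edge lies in $C$ with probability $0$ or $\frac12$. Therefore
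$$\mathbb{E}|Y_C|\leq x_2+\frac{x_h}{2}\leq 3k-x_g-\frac{x_h}{2}\leq 3k-\frac{3x_g}{2}=2k-\frac{3y}{2}.$$
Apply Lemma~\ref{lem:prime} to each $\psi_C$. The resulting sets of solutions are pairwise disjoint, so Jensen's inequality gives
$$N(G,f)\geq\sum_{C\in\mathcal{S}}3^{k-|Y_C|/2}\geq |\mathcal{S}|\cdot 3^{k-\mathbb{E}|Y_C|/2}\geq 2^{k/3-y}\cdot 3^{3y/4}.$$
Since $3^{3/4}>2$, the right-hand side is at least $2^{k/3}$.
\end{proof}

\section{Groups of order $4$}\label{sec:four}

We turn to $4$-edge-connected graphs and groups of order $4$. For $\Z_4$, a solution sorts up to almost $2k$ edges into just two classes, and the lemmas of \S\ref{sec:six} may give only a bounded number of solutions. We use a covering argument instead. Every subset of a fixed spanning tree will be assigned a family of solutions. A small family serves only a small Hamming ball of subsets, so either the families are large or there are many of them.

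The cube of subsets is supplied by the following theorem, which we state for spanning trees.

\begin{theorem}[\cite{Greene73}]\label{thm:greene}
Let $T_1,T_2$ be edge-disjoint spanning trees of a graph. For every $A\subseteq T_1$ there is a set $A'\subseteq T_2$ such that $A\cup A'$ and $(T_1\setminus A)\cup(T_2\setminus A')$ are both spanning trees.
\end{theorem}

\begin{theorem}\label{thm:four}
Let $G$ be a graph with two edge-disjoint spanning trees, let $\Gamma$ be an abelian group of order $4$, and let $f:E\to\Gamma$. Then $N(G,f)\geq (4/3)^k$.
\end{theorem}
\begin{proof}
Let $T_1,T_2$ be the two trees, and let $t:=|V|-1$. Then $k=|E|-t\geq t$. Fix a subgroup $H\leq\Gamma$ of order $2$, and for $\psi\in\mathcal{A}$ let $B(\psi):=\{e\in E:\psi(e)\in H\}$.

Take $A\subseteq T_1$. By Theorem~\ref{thm:greene}, there are edge-disjoint spanning trees $T_A,T_A'$ with $T_A\cap T_1=A$. The values of a flow outside $T_A$ can be chosen freely, so some $\psi_A\in\mathcal{A}$ satisfies $B_A:=B(\psi_A)\subseteq T_A$.

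We claim that at least $2^{k-|B_A|}$ solutions $\psi$ have $B(\psi)=B_A$. Consider the maps $\psi_A+\zeta$, where $\zeta$ is an $H$-flow. Each satisfies $B(\psi_A+\zeta)=B_A$, and so is nonzero outside $B_A$. On each edge of $B_A$, exactly one of the two possible values of $\zeta$ makes the sum nonzero. The values of $\zeta$ on the $k$ edges outside $T_A'$ can be chosen freely, and these edges include $B_A$. The claim follows.

Let $\mathcal{B}:=\{B_A:A\subseteq T_1\}$, and put $\delta(B):=t-|B|$ for $B\in\mathcal{B}$. By the claim,
\begin{equation}\label{eq:four}
N(G,f)\geq\sum_{B\in\mathcal{B}}2^{k-|B|}=2^{k-t}\sum_{B\in\mathcal{B}}2^{\delta(B)}.
\end{equation}
Suppose that $B_A=B$. Then $B\cap T_1\subseteq A$, and $A\setminus B\subseteq T_A\setminus B$ has at most $\delta(B)$ elements. Thus $A$ lies in the Hamming ball of radius $\delta(B)$ around $B\cap T_1$. The size of this ball is
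$$\sum_{i\leq\delta(B)}\binom{t}{i}\leq 2^{\delta(B)}\sum_{i=0}^t\binom{t}{i}2^{-i}=2^{\delta(B)}(3/2)^t .$$
These balls cover all $2^t$ subsets of $T_1$, so $\sum_{B\in\mathcal{B}}2^{\delta(B)}\geq(4/3)^t$. By \eqref{eq:four}, $N(G,f)\geq 2^{k-t}(4/3)^t\geq(4/3)^k$.
\end{proof}

\section{Edge-connectivity versus the order of the group}\label{sec:threshold}

Here we assemble the proof of Theorem~\ref{thm:threshold}. We use the theorem of Nash-Williams and Tutte that every $2j$-edge-connected graph has $j$ edge-disjoint spanning trees~\cite{NW61,Tutte61}. For part (2) we need two families of graphs with few flows. The first is classical.

\begin{example}\label{ex}
Let $G_2$ consist of two vertices joined by three edges. For $k\geq 3$, obtain $G_k$ from $G_{k-1}$ by replacing a vertex with a triangle. Then $G_k$ is cubic and $3$-edge-connected, it satisfies $|E|-|V|+1=k$, and for $q\geq 3$ it has exactly $(q-1)(q-2)(q-3)^{k-2}$ nowhere-zero $\Gamma$-flows.
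\end{example}
\begin{proof}
Each replacement preserves $3$-edge-connectivity, and adds two vertices and three edges. The graph $G_2$ has $(q-1)(q-2)$ nowhere-zero flows. Every nowhere-zero flow of $G_k$ restricts to one of $G_{k-1}$. Conversely, take a nowhere-zero flow of $G_{k-1}$, and let $\alpha$, $\beta$ and $-\alpha-\beta$ be the nonzero amounts entering the three corners of the new triangle. With the triangle oriented cyclically, the extensions of the flow have values $z$, $z+\alpha$ and $z+\alpha+\beta$ on its edges, for $z\in\Gamma$. The three excluded values of $z$ are distinct, so exactly $q-3$ extensions are nowhere-zero.
\end{proof}

The second family is due to Dvo\v{r}\'ak and Postle.

\begin{theorem}[\cite{DP22}]\label{thm:DP}
For infinitely many $n$, there is a simple triangle-free planar graph on $n$ vertices whose number of proper $3$-colourings is positive and at most $64^{n^{0.731}}$.
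\end{theorem}

Positivity here is Gr\"otzsch's theorem, which holds for every triangle-free planar graph.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
\textbf{(1)} Suppose that there is a solution $\psi$. The hypothesis forces $q\geq 3$. It also forces $\lambda\geq 5$ if $q=3$, and $\lambda\geq 4$ if $q=4$.

If $q=3$, then $|E|\leq 5k/3$ by \eqref{eq:density}. Lemma~\ref{lem:prime} with $H=\Gamma$ gives $N(G,f)\geq 3^{k/6}\geq 2^{k/4}$.

If $q=4$, then $G$ has two edge-disjoint spanning trees, and Theorem~\ref{thm:four} gives $N(G,f)\geq(4/3)^k\geq 2^{k/4}$.

From now on $q\geq 5$, and we use only that $G$ is $3$-edge-connected, so that $|E|\leq 3k$. If $q\in\{5,7\}$, then Lemma~\ref{lem:prime} with $H=\Gamma$ gives $N(G,f)\geq q^{k-3k/(q-1)}\geq 5^{k/4}$. If $q=6$, then $\Gamma\cong\Z_6$ and Theorem~\ref{thm:six} applies. If $q\geq 8$, then the sets $\{g,-g\}$ partition $\Gamma\setminus\{0\}$ into at least four classes. One class contains the value of $\psi$ on at most $|E|/4\leq 3k/4$ edges, and Lemma~\ref{lem:slice} gives $N(G,f)\geq 2^{k/4}$.

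\textbf{(2)} There are three cases. If $q=2$, take two vertices joined by an even number, at least $\lambda$, of parallel edges. This graph has exactly one nowhere-zero flow. If $q=4$, then $\lambda=3$, and each graph $G_k$ of Example~\ref{ex} has exactly $6$ nowhere-zero flows.

If $q=3$, then $\lambda\leq 4$. Take a graph from Theorem~\ref{thm:DP}. We may assume that it is connected, because joining its components by bridges keeps it planar and triangle-free and creates no new colourings. Let $G$ be a plane dual of this graph. The minimal cuts of $G$ correspond to circuits of the primal graph, so $G$ is $4$-edge-connected. By Euler's formula, $k=n-1$. The number of nowhere-zero $\Z_3$-flows of $G$ is one third of the number of proper $3$-colourings of the primal graph~\cite{Tutte54}. It is therefore positive, and less than $c^k$ when $n$ is large.
\end{proof}

\section{Large groups}\label{sec:large}

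This last section contains the proof of Theorem~\ref{thm:large}. We move every member of $\mathcal{A}$ to a solution by adding a few scaled $\{0,\pm1\}$-flows. These flows may change a great many edges, but they are determined by the values that lie in a fixed set of bounded size. A typical member of $\mathcal{A}$ has only $O(|E|/q)$ such values, so few members are sent to the same solution.

The argument works whenever the edges can be split into a few sets, none of which contains a cut.

\begin{theorem}\label{thm:general}
Let $a\geq 1$, and suppose that $E$ is the disjoint union of sets $A_1,\ldots,A_a$ such that $G-A_i$ is connected for each $i$. Let $\Gamma$ be an abelian group of order $q>5^{a-1}$, and let $f:E\to\Gamma$. Then
$$N(G,f)\geq q^k\cdot 2^{-3^a|E|/q}.$$
\end{theorem}
\begin{proof}
\emph{The corrections.} For each $i$ and each $Y\subseteq A_i$, there is an even set $C$ with $C\cap A_i=Y$. To get one, take a spanning tree of $G-A_i$ and form the symmetric difference of the fundamental circuits of the edges in $Y$. Fix such a set $C$, and write $\chi_{i,Y}:=\chi_C$.

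Next we choose elements $g_a,g_{a-1},\ldots,g_1\in\Gamma$, in this order. For $0\leq i\leq a$, let
$$U_i:=\Big\{\sum_{j>i}c_jg_j:\ c_j\in\{0,\pm1\}\Big\},$$
so that $U_a=\{0\}$. For $i\geq 1$, the difference set $U_i-U_i$ has at most $5^{a-i}<q$ elements, and we choose $g_i$ outside it. Observe that $U_i=-U_i$, that $U_{i-1}=U_i+\{0,\pm g_i\}$, and that $|U_0|\leq 3^a$.

For $1\leq i\leq a$, define a map $R_i:\mathcal{A}\to\mathcal{A}$ by
$$R_i(\theta):=\theta+g_i\,\chi_{i,Y_i(\theta)},\qquad\text{where}\quad Y_i(\theta):=\{e\in A_i:\theta(e)\in U_i\}.$$
Given $\psi_0\in\mathcal{A}$, let $\psi_i:=R_i(\psi_{i-1})$ for $i=1,\ldots,a$, and let $R(\psi_0):=\psi_a$.

\emph{Every $R(\psi_0)$ is a solution.} Let $e\in A_i$. If $\psi_{i-1}(e)\notin U_i$, then $\psi_i(e)=\psi_{i-1}(e)$. If $\psi_{i-1}(e)\in U_i$, then $\psi_i(e)=\psi_{i-1}(e)\pm g_i$, which lies outside $U_i$ because $\pm g_i\notin U_i-U_i$. In both cases $\psi_i(e)\notin U_i$. The later steps add a member of $U_i=-U_i$ to this value, so $\psi_a(e)\neq 0$.

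\emph{The fibres of $R$.} For $\theta\in\mathcal{A}$, let $D_i(\theta):=\{e\in A_i:\theta(e)\in U_{i-1}\}$. Within $A_i$, the map $R_i$ changes only the edges of $Y_i(\theta)$, and on these edges both the old and the new value lie in $U_{i-1}$. Hence
$$Y_i(\theta)\subseteq D_i(\theta)=D_i(R_i(\theta)).$$
Now fix $\theta'\in\mathcal{A}$. A preimage $\theta$ of $\theta'$ under $R_i$ is determined by the set $Y_i(\theta)$, which is a subset of $D_i(\theta')$. So $\theta'$ has at most $2^{|D_i(\theta')|}$ preimages, and
\begin{equation}\label{eq:step}
\sum_{\theta:\,R_i(\theta)=\theta'}2^{-|D_i(\theta)|}\leq 1 .
\end{equation}
Fix a solution $\psi$. Applying \eqref{eq:step} for $i=1,\ldots,a$ in turn, we obtain
\begin{equation}\label{eq:fibre}
\sum_{\psi_0:\,R(\psi_0)=\psi}\ \prod_{i=1}^a 2^{-|D_i(\psi_{i-1})|}\leq 1 .
\end{equation}
If $e\in D_i(\psi_{i-1})$, then $\psi_{i-1}(e)\in U_{i-1}$. The difference $\psi_0(e)-\psi_{i-1}(e)$ is a combination of $g_1,\ldots,g_{i-1}$ with coefficients in $\{0,\pm1\}$, so $\psi_0(e)\in U_0$. Since the sets $A_i$ are disjoint, it follows that
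$$\sum_{i=1}^a|D_i(\psi_{i-1})|\leq s(\psi_0):=|\{e\in E:\psi_0(e)\in U_0\}| .$$

\emph{The count.} Summing \eqref{eq:fibre} over all solutions $\psi$ gives
$$N(G,f)\geq\sum_{\psi_0\in\mathcal{A}}2^{-s(\psi_0)}.$$
Let $\psi_0$ be a uniformly random member of $\mathcal{A}$. Every edge $e$ lies outside some spanning tree, so $\psi_0(e)$ is uniform on $\Gamma$. Thus $\mathbb{E}\,s(\psi_0)\leq 3^a|E|/q$. As $|\mathcal{A}|=q^k$, the theorem follows from Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We first split $E$ as in \cite{Jaeger79}. Doubling every edge of $G$ gives a $6$-edge-connected graph, which has three edge-disjoint spanning trees. These correspond to spanning trees $T_1,T_2,T_3$ of $G$ with no edge common to all three. Put each edge into a set $A_i$ for which $T_i$ omits that edge. Then $G-A_i$ contains $T_i$, and so is connected.

Theorem~\ref{thm:general} now applies with $a=3$, because $q>25$. We have $|E|\leq 3k$ by \eqref{eq:density}, and $2^{-x}\geq 1-x\ln 2$ for all real $x$. Therefore
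$$N(G,f)\geq\big(q\cdot 2^{-81/q}\big)^k\geq(q-81\ln 2)^k\geq(q-57)^k .\qedhere$$
\end{proof}

If $G$ is $4$-edge-connected, then we may take $a=2$, and $|E|\leq 2k$. The same computation gives $N(G,f)\geq(q-13)^k$ for all $q\geq 14$.

\end{document}
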